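\documentclass[twoside,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}_{\infty}}
\newcommand{\SB}{S_{\mathbb{B}_{\infty}}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[The de Finetti Theorem for Braided Parafermions]
{An Elementary Proof of the de Finetti Theorem for Braided Parafermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bu, Jaffe, Liu, and Wu showed that the extreme points among the
braid-invariant states of the parafermion algebra are exactly the product
states in that set. We give a short proof, valid for every order $d$, that
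uses only the parafermion relations and the Cauchy--Schwarz inequality. It
needs no GNS representation, ergodic theorem, tail algebra, or earlier de
Finetti theorem. We then deduce the refinement for square-free $d$, and we
determine which product states are braid invariant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
De Finetti's theorem says that the law of an infinite exchangeable sequence
is a mixture of product laws \cite{dF,HS}. St{\o}rmer \cite{St} and Hulanicki
and Phelps \cite{HP} carried it over to tensor products of $C^*$-algebras,
and Crismale and Fidaleo \cite{CF} to fermions. Gohm and K\"ostler
\cite{GK,Ko} found that invariance under braids already forces a form of
conditional independence.

Bu, Jaffe, Liu, and Wu \cite{BJLW} obtained a de Finetti theorem for
parafermions of order $d$, where the symmetry is the braiding of pairs of
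parafermions. Their proof takes place in the Gelfand--Naimark--Segal (GNS)
representation. It builds a conditional expectation onto the tail algebra
from the mean ergodic theorem, proves independence over the tail, and then
analyzes the tail algebra and its characters.

Aiello, Del Vecchio, and Rossi \cite{ADR} gave a second route, by a method
also used for the non-commutative torus \cite{CDGR}. They classify the
spreadable states on a large class of twisted tensor products. To do so they
enlarge the index set until a group acts, and show that the enlarged system
is abelian with respect to this group, in the sense of non-commutative
ergodic theory. The braid-invariant states on the parafermion algebra form a
face of the resulting simplex. Del Vecchio and Rossi \cite{DR} have since
developed a general theory of tail algebras for such processes.

\subsection{New Results}
We give a direct proof of the main theorem of \cite{BJLW}, together with the
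restriction on the one-site state found in \S7 of that paper. Write
$PF_\infty$ for the parafermion algebra of order $d$, $PF_2$ for the algebra
of the first pair of parafermions, and $\SB$ for the convex set of
braid-invariant states. Let $p_0$ be the least positive integer whose square
is divisible by $d$.

\begin{thm}[\textbf{de Finetti theorem} \cite{BJLW}]\label{thm:main}
For any $d\geq2$ and any $\varphi\in\SB$, these two conditions are
equivalent:
\begin{enumerate}
\item $\varphi$ is an extreme point of $\SB$.
\item $\varphi=\rho^{\otimes\infty}$ for some state $\rho$ on $PF_2$.
\end{enumerate}
When they hold, only charges divisible by $p_0$ occur in the density matrix
of $\rho$.
\end{thm}

The proof rests on one inequality: $\varphi(x^*x')\geq0$ whenever $x'$ is a
translate of $x$ that lies entirely to the right of $x$. This follows from
the Cauchy--Schwarz inequality for two adjacent blocks of translates. It
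shows at once that product states are extremal, and that an element of
charge $k$ has zero expectation unless $p_0\mid k$.

For the other direction we condition on the first pair of parafermions. In an
ordinary tensor product one would use the functional
$y\mapsto\varphi(a\otimes y)$ with $0\leq a\leq I$, which is positive,
invariant, and dominated by $\varphi$. For parafermions the two factors do
not commute, so positivity is not evident. Instead we multiply on both sides,
by $I+zu$ and its adjoint, where $u$ is a monomial and $z$ is a phase. This
makes positivity automatic, and the restriction on charges supplies the
domination.

Several of these ideas are borrowed. The conditioning argument goes back to
Hewitt and Savage \cite{HS} and to Hulanicki and Phelps \cite{HP}; see
\cite[\S4.4]{FL} for a recent account. The use of braids to spread out sites
is due to Gohm and K\"ostler \cite{GK}. The inequality is a version of the
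classical fact that the terms of an infinite exchangeable sequence are
non-negatively correlated. It appears in \cite[\S\S6--7]{BJLW} as a
consequence of tail independence, and our way of deducing the restriction on
charges from it is taken from there. What we add is the direct proof of the
inequality, and the observation that with two-sided conditioning it replaces
all of the ergodic theory.

The refinement for square-free $d$ follows quickly. Let $\M$ be the von
Neumann algebra generated by $PF_\infty$ in the GNS representation of
$\varphi$, let $PF^T\subset\M$ be the tail algebra, and let $\M^{\B}$ be the
algebra of braid-invariant elements of $\M$.

\begin{thm}\label{thm:squarefree}
If $d$ is square free, then every $\varphi\in\SB$ is neutral, and these five
conditions are equivalent:
\begin{enumerate}
\item $\varphi$ is an extreme point of $\SB$.
\item $\varphi=\rho^{\otimes\infty}$ for some neutral state $\rho$ on $PF_2$.
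\item Every neutral element of $PF^T$ is a scalar.
\item Every element of $PF^T$ is a scalar.
\item $\M$ is a factor.
\end{enumerate}
If $\varphi$ is faithful on $\M$, one may replace $PF^T$ by $\M^{\B}$ in
{\rm(3)} and {\rm(4)}.
\end{thm}

The equivalence of (1)--(5) is the theorem of \cite[\S6]{BJLW}. The
introduction of that paper states it with $\M^{\B}$ and without a
faithfulness hypothesis. Remark~\ref{rem:faithful} shows that the hypothesis
cannot be omitted from that version. This has no bearing on
Theorem~\ref{thm:main}. We neither need nor discuss the structure of the tail
algebra when $d$ is not square free.

\subsection{Organization}
In \S\ref{sec:pf} and \S\ref{sec:braid} we fix notation and check the
properties of the braids that we use. In \S\ref{sec:form} we prove the basic
inequality. The two directions of Theorem~\ref{thm:main} are proved in
\S\ref{sec:inverse} and \S\ref{sec:main}. The later sections are
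complements: \S\ref{sec:neutral} contains the proof of
Theorem~\ref{thm:squarefree}, and \S\ref{sec:which} identifies the states
$\rho$ that occur in Theorem~\ref{thm:main}.

\section{Parafermion algebras}\label{sec:pf}
Fix $d\geq2$ and put $q=e^{2\pi i/d}$. The $*$-algebra $PF_m$ is generated by
unitaries $c_1,\dots,c_m$ subject to
\[
c_j^d=I,\qquad c_jc_k=q\,c_kc_j\quad\text{for } j<k .
\]
The monomials $c_1^{a_1}\cdots c_m^{a_m}$ with $a_j\in\Z_d$ form a basis. The
algebra $PF_{2m}$ is a full matrix algebra, whose normalized trace $\tau$
vanishes on every monomial other than $I$. Put $PF_0=\C$ and
$PF_\infty=\bigcup_m PF_m$. A state on this union extends uniquely to its
$C^*$-completion, so we work on the union.

The \emph{charge} of a monomial is $\sum_j a_j\in\Z_d$. A linear combination
$x$ of monomials of one charge is \emph{homogeneous}, and we write $\deg x$
for that charge. An element is \emph{neutral} if it has charge $0$. A state
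is neutral if it vanishes on all monomials of non-zero charge. If $x$ and $y$
are homogeneous, and every generator in $x$ precedes every generator in $y$,
then
\begin{equation}\label{eq:comm}
xy=q^{\deg x\,\deg y}\,yx .
\end{equation}
In particular, a neutral element built from $c_j,\dots,c_k$ commutes with all
generators outside this range.

Call a charge $k$ \emph{bosonic} if $q^{k^2}=1$. By prime factorization this
is equivalent to $p_0\mid k$. If $d$ divides both $k^2$ and $\ell^2$, then
$d^2$ divides $(k\ell)^2$. Hence
\begin{equation}\label{eq:bosonic}
q^{k\ell}=1\qquad\text{for bosonic } k \text{ and }\ell .
\end{equation}

Let $\alpha$ be the $*$-endomorphism with $\alpha(c_j)=c_{j+2}$. We refer to
$\alpha^{j-1}(PF_2)$, the algebra generated by $c_{2j-1}$ and $c_{2j}$, as
\emph{site} $j$. For a state $\varphi$, the equation
$\varphi=\rho^{\otimes\infty}$ means that
\begin{equation}\label{eq:product}
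\varphi\bigl(x_1\,\alpha(x_2)\cdots\alpha^{n-1}(x_n)\bigr)
=\rho(x_1)\cdots\rho(x_n)
\end{equation}
for all $n$ and all $x_1,\dots,x_n\in PF_2$. By induction on $n$, a state
$\varphi$ has this form as soon as
\begin{equation}\label{eq:onestep}
\varphi(x\,\alpha(y))=\varphi(x)\,\varphi(y)
\qquad\text{for } x\in PF_2,\ y\in PF_\infty .
\end{equation}

\section{The four-string braids}\label{sec:braid}

\subsection{Action on parafermions}
The two-string and four-string braids are
\[
\sigma_k=\frac1{\sqrt d}\sum_{a\in\Z_d}c_{k+1}^{a}c_k^{-a},
\qquad
b_j=\sigma_{2j}\,\sigma_{2j-1}\sigma_{2j+1}\,\sigma_{2j}.
\]
A linear functional $\psi$ is \emph{braid invariant} if
$\psi(b_jxb_j^*)=\psi(x)$ for all $j\geq1$ and $x\in PF_\infty$. Our braids
agree with those of \cite{JL,BJLW} up to phases and the choice between a
generator and its inverse, neither of which affects invariance.

\begin{prop}\label{prop:braid}
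Each $b_j$ is unitary, commutes with all sites other than $j$ and $j+1$, and
satisfies $\alpha(b_j)=b_{j+1}$. Moreover $b_jxb_j^*=\alpha(x)$ for $x$ in
site $j$.
\end{prop}

\begin{proof}
We have $\sigma_k^*\sigma_k=d^{-1}\sum_{a,r}q^{ar}c_{k+1}^rc_k^{-r}=I$, and a
shift of the summation index gives $\sigma_kc_k=c_{k+1}\sigma_k$. Being
neutral, $\sigma_k$ commutes with every generator other than $c_k,c_{k+1}$.
Also $\alpha(\sigma_k)=\sigma_{k+2}$. This proves the first sentence.
Conjugating in turn by $\sigma_{2j}$, by $\sigma_{2j-1}\sigma_{2j+1}$, and by
$\sigma_{2j}$, we find
\[
c_{2j-1}\mapsto c_{2j-1}\mapsto c_{2j}\mapsto c_{2j+1},
\qquad
c_{2j}\mapsto c_{2j+1}\mapsto c_{2j+2}\mapsto c_{2j+2}.
\qedhere
\]
\end{proof}

\subsection{Braids and shifts}
Let $y\in PF_{2r}$, $n\geq0$, and $b=b_{n+1}b_{n+2}\cdots b_{n+r}$. Then $b$
commutes with $PF_{2n}$, and
\begin{equation}\label{eq:shift}
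b\,\alpha^n(y)\,b^*=\alpha^{n+1}(y).
\end{equation}
Indeed, for $n<j\leq n+r$, a generator in site $j$ is fixed by the factors to
the right of $b_j$, is moved to site $j+1$ by $b_j$, and is then fixed by the
remaining factors. Thus every $\varphi\in\SB$ satisfies
\begin{equation}\label{eq:spread}
\varphi(x\,\alpha^n(y))=\varphi(x\,\alpha^m(y))
\qquad\text{for } x\in PF_{2m},\ y\in PF_\infty,\ n\geq m .
\end{equation}
The case $m=0$ gives $\varphi\circ\alpha=\varphi$.

\section{The correlation form for parafermions}\label{sec:form}
Let $\varphi\in\SB$. By \eqref{eq:spread} we can define a sesquilinear form
on $PF_\infty$ by
\[
[x,y]=[x,y]_\varphi=\varphi(x^*\alpha^m(y)),
\qquad\text{for any $m$ with } x\in PF_{2m}.
\]
Note that $[I,y]=\varphi(y)$.

\begin{prop}\label{prop:positive}
For every $x\in PF_\infty$ we have $[x,x]\geq0$. If $[x,x]=0$, then
$[x,y]=[y,x]=0$ for all $y$, and in particular $\varphi(x)=0$.
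\end{prop}

\begin{proof}
Let $x\in PF_{2m}$, and put $x_j=\alpha^{jm}(x)$, $s=\varphi(x^*x)$, and
$t=[x,x]$. Since $\varphi\circ\alpha=\varphi$, the number $\varphi(x_j^*x_k)$
equals $t$ for $j<k$, equals $s$ for $j=k$, and equals $\bar t$ for $j>k$.
For
\[
X=x_1+\dots+x_N,\qquad Y=x_{N+1}+\dots+x_{2N},
\]
the inequality $|\varphi(X^*Y)|\leq\varphi(X^*X)^{1/2}\varphi(Y^*Y)^{1/2}$
therefore reads
\[
N^2|t|\leq Ns+N(N-1)\operatorname{Re}t .
\]
Divide by $N^2$ and let $N\to\infty$. We get $|t|\leq\operatorname{Re}t$, so
$t$ is real and non-negative. A positive semidefinite sesquilinear form is
Hermitian and satisfies the Cauchy--Schwarz inequality, which gives the
second assertion.
\end{proof}

\begin{cor}\label{cor:charge}
If $x$ is homogeneous and its charge $k$ is not bosonic, then $[x,y]=[y,x]=0$
for all $y$, and $\varphi(x)=0$.
\end{cor}

\begin{proof}
Let $x\in PF_{2m}$. By \eqref{eq:comm} we have
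$x^*\alpha^m(x)=q^{-k^2}\bigl(x\,\alpha^m(x^*)\bigr)^*$, so
\[
[x,x]=q^{-k^2}\,\overline{[x^*,x^*]} .
\]
Both brackets are non-negative and $q^{-k^2}\neq1$. Hence $[x,x]=0$.
\end{proof}

\section{The inverse de Finetti theorem}\label{sec:inverse}

\begin{thm}\label{thm:inverse}
A product state $\varphi=\rho^{\otimes\infty}$ in $\SB$ is an extreme point
of $\SB$.
\end{thm}

\begin{proof}
Suppose $2\varphi=\varphi_1+\varphi_2$ with $\varphi_1,\varphi_2\in\SB$.
Given $y\in PF_\infty$, put $x=y-\varphi(y)I$. By \eqref{eq:product},
\[
[x,x]_{\varphi_1}+[x,x]_{\varphi_2}=2[x,x]_\varphi=2|\varphi(x)|^2=0 .
\]
By Proposition~\ref{prop:positive} both terms on the left vanish, and so
$\varphi_1(x)=\varphi_2(x)=0$. That is,
$\varphi_1(y)=\varphi_2(y)=\varphi(y)$.
\end{proof}

\section{The de Finetti theorem: arbitrary order}\label{sec:main}
Suppose that $\varphi$ is extremal in $\SB$, and that two positive,
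braid-invariant functionals add up to a multiple of $\varphi$. Then each of
them is a multiple of $\varphi$. This is clear if one of them is zero, and
otherwise it follows by normalizing both.

\begin{thm}\label{thm:direct}
Every extreme point $\varphi$ of $\SB$ is a product state
$\rho^{\otimes\infty}$.
\end{thm}

\begin{proof}
By \eqref{eq:onestep} and linearity, it suffices to show that
\begin{equation}\label{eq:goal}
\varphi(u\,\alpha(y))=\varphi(u)\,\varphi(y)\qquad\text{for all } y\in PF_\infty,
\end{equation}
where $u\in PF_2$ is a monomial. Note that $u$ is unitary, and let $k$ be its
charge. The left side of \eqref{eq:goal} is $[u^*,y]$, so if $k$ is not
bosonic, both sides vanish by Corollary~\ref{cor:charge}.

Now let $k$ be bosonic. For $y$ of charge $\ell$, the relation
\eqref{eq:comm} gives
\begin{equation}\label{eq:sandwich}
\varphi(u\,\alpha(y)\,u^*)=q^{k\ell}\varphi(y)=\varphi(y).
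\end{equation}
The last equality follows from \eqref{eq:bosonic} if $\ell$ is bosonic, and
from $\varphi(y)=0$ if it is not. For $z\in\{\pm1,\pm i\}$ define a positive
functional
\[
\psi_z(y)=\varphi\bigl((I+zu)\,\alpha(y)\,(I+zu)^*\bigr).
\]
It is braid invariant, because $\alpha(b_jyb_j^*)=b_{j+1}\alpha(y)b_{j+1}^*$
and $b_{j+1}$ commutes with $u$ and $u^*$. Expanding and using
\eqref{eq:sandwich}, we get
\[
\psi_z(y)=2\varphi(y)+z\,\varphi(u\,\alpha(y))+\bar z\,\varphi(\alpha(y)\,u^*).
\]
Thus $\psi_z+\psi_{-z}=4\varphi$, and by extremality each $\psi_z$ is a
multiple of $\varphi$. The same is then true of the functional
\[
y\longmapsto\frac14\sum_z\bar z\,\psi_z(y)=\varphi(u\,\alpha(y)).
\]
Setting $y=I$ shows that the multiple is $\varphi(u)$, which proves
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence is given by Theorems~\ref{thm:inverse} and~\ref{thm:direct}.
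The density matrix of $\rho$ with respect to $\tau$ is
$D=\sum_u\rho(u)\,u^*$, where $u$ runs over the monomials of $PF_2$. By
Corollary~\ref{cor:charge} only bosonic charges contribute.
\end{proof}

Since $\SB$ is weak-$*$ compact, the Krein--Milman theorem now shows that
$\SB$ is the closed convex hull of the product states that it contains.

\section{The de Finetti theorem: square-free order}\label{sec:neutral}
The GNS representation enters here because Theorem~\ref{thm:squarefree}
refers to it. Let $\Omega$ be the cyclic vector, and write
$\varphi(T)=\langle\Omega,T\Omega\rangle$ for $T\in\M$. By weak continuity
this extension is still braid invariant. Put
\[
PF^T=\bigcap_n\alpha^n(PF_\infty)'',
\qquad
\M^{\B}=\{T\in\M: b_jT=Tb_j\text{ for all } j\}.
\]
An element of $\M$ is called neutral if it is a weak limit of neutral
elements of $PF_\infty$.\footnote{In \cite[\S4]{BJLW} a tail element is
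neutral if it commutes with $c_1$. The proof below covers this reading of (3)
too, since the only elements to which it applies (3) are central.}

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}]
As $d$ is square free, $0$ is the only bosonic charge. So $\varphi$ is
neutral by Corollary~\ref{cor:charge}, and Theorem~\ref{thm:main} gives
$(1)\Leftrightarrow(2)$.

$(1)\Rightarrow(5)$: Let $P$ be a central projection of $\M$. It commutes
with each $b_j$, so $\varphi(P\,\cdot\,)$ and $\varphi((I-P)\,\cdot\,)$ are
positive, braid-invariant functionals with sum $\varphi$. By extremality,
$\varphi(x^*Py)=\varphi(Px^*y)=\varphi(P)\varphi(x^*y)$ for
$x,y\in PF_\infty$. Hence $P$ is a scalar.

$(2)\Rightarrow(4)$: For $x,y\in PF_{2n}$ and $T\in\alpha^n(PF_\infty)$ we
have
\[
\varphi(x^*Ty)=\varphi(T)\,\varphi(x^*y).
\]
To see this, take $T$ and $y$ homogeneous, move $T$ past $y$, and use
\eqref{eq:product}. A phase appears only if $T$ is not neutral, and then both
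sides vanish. By weak continuity the identity holds for $T\in PF^T$ and all
$x,y\in PF_\infty$, so every such $T$ is a scalar.

$(4)\Rightarrow(3)$: This is immediate.

$(3)\text{ or }(5)\Rightarrow(2)$: We check \eqref{eq:onestep} for
homogeneous $y$. If $y$ is not neutral, both sides vanish by
Corollary~\ref{cor:charge}. If $y$ is neutral, let $T$ be a weak cluster
point of the bounded sequence $\alpha^n(y)$. Then $T$ is a neutral element of
$PF^T$, and it is central by \eqref{eq:comm}. Under either hypothesis $T$ is
a scalar. By \eqref{eq:spread} we have $\varphi(xT)=\varphi(x\,\alpha(y))$
for $x\in PF_2$. Taking $x=I$ gives $T=\varphi(y)I$, and \eqref{eq:onestep}
follows.

It remains to treat $\M^{\B}$. The cluster point above is central, so it lies
in $\M^{\B}$. Thus (2) holds whenever the neutral elements of $\M^{\B}$ are
scalars. Conversely, assume (2), and let $T\in\M^{\B}$ and $x\in PF_\infty$.
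By \eqref{eq:shift} we have $\varphi(T^*x)=\varphi(T^*\alpha^n(x))$ for all
$n$. By \eqref{eq:product} the bounded sequence $\alpha^n(x)\Omega$ tends
weakly to $\varphi(x)\Omega$. Hence $\varphi(T^*x)=\varphi(T^*)\varphi(x)$,
which says that $T\Omega=\varphi(T)\Omega$. If $\varphi$ is faithful on $\M$,
then $T=\varphi(T)I$.
\end{proof}

\section{The braid-invariant product states}\label{sec:which}
Theorem~\ref{thm:main} takes braid invariance as a hypothesis, so it does not
say which states $\rho$ occur. The question of how large $\SB$ is was raised
in \cite[Remark 8.5]{DR}. One more computation with $b_1$ answers it. Let
$w=c_2c_1^{-2}c_2$, which is a neutral unitary in $PF_2$.

\begin{prop}\label{prop:which}
Let $\rho$ be a state on $PF_2$. Then \eqref{eq:product} defines a
braid-invariant state if and only if
\[
p_0\mid\ell\qquad\text{and}\qquad\rho(w^\ell)=1
\]
whenever $\rho$ is non-zero on some element of charge $\ell$. In particular
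this holds for every neutral $\rho$.
\end{prop}

\begin{proof}
The first condition is necessary by Corollary~\ref{cor:charge}, so assume it.
As in \cite[\S7]{BJLW}, the translates of the density matrix $D$ then commute
by \eqref{eq:bosonic}, so $D_n=D\,\alpha(D)\cdots\alpha^{n-1}(D)$ is
positive. The functional $\tau(D_n\,\cdot\,)$ satisfies \eqref{eq:product}
for monomials $x_1,\dots,x_n$. Indeed, both sides vanish if some $x_j$ has a
non-bosonic charge, and otherwise all factors in distinct sites commute.
Hence $\rho^{\otimes\infty}$ is a state.

Since $\sigma_k$ is a polynomial in $c_k^{-1}c_{k+1}$ and conjugates $c_k$ to
$c_{k+1}$, it conjugates $c_{k+1}$ to $c_{k+1}c_k^{-1}c_{k+1}$. The three
steps of conjugation by $b_1$ therefore give
\begin{align*}
c_3&\mapsto c_3c_2^{-1}c_3\mapsto c_4c_2^{-1}c_1c_2^{-1}c_4
\mapsto c_4c_3^{-1}c_1c_3^{-1}c_4=c_1\,\alpha(w),\\
c_4&\mapsto c_4\mapsto c_4c_3^{-1}c_4
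\mapsto c_4c_3^{-1}c_2c_3^{-1}c_4=c_2\,\alpha(w).
\end{align*}
Here $\alpha(w)$ commutes with $PF_2$, and taking $d$-th powers shows that
$w^d=I$. For $x,y\in PF_2$ of charges $k,\ell$ we obtain
\begin{equation}\label{eq:action}
b_1\,x\,\alpha(y)\,b_1^*=q^{-k\ell}\,y\,\alpha(xw^\ell).
\end{equation}
The braid $b_j$ acts in the same way on sites $j,j+1$ and fixes the other
sites. So $\rho^{\otimes\infty}$ is braid invariant exactly when
\[
\rho(x)\rho(y)=q^{-k\ell}\rho(y)\rho(xw^\ell)
\]
for all such $x,y$. Both sides vanish unless $k$ and $\ell$ are bosonic, so
the phase may be dropped. The condition is thus that $\rho(xw^\ell)=\rho(x)$
for all $x$, whenever $\rho(y)\neq0$. It implies $\rho(w^\ell)=1$.
Conversely, $\rho(w^\ell)=1$ gives $\rho((w^\ell-I)^*(w^\ell-I))=0$, and the
condition follows from the Cauchy--Schwarz inequality.
\end{proof}

For example, take $d=9$ and $D=I+\frac12(c_1^3+c_1^{-3})$. Then
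$\rho(c_1^3)=\frac12$ and $\rho(w^3)=0$, so the product state exists but is
not braid invariant.

\begin{remark}\label{rem:faithful}
The last assertion of Theorem~\ref{thm:squarefree} fails without
faithfulness. The neutral elements of $PF_2\cong\mathbb{M}_d(\C)$ form an
abelian $*$-algebra of dimension $d$, so they include a rank-one projection
$e$. The state $\rho$ given by $exe=\rho(x)e$ is neutral. Hence
$\varphi=\rho^{\otimes\infty}$ is braid invariant and extremal. The neutral
projections $e_n=e\,\alpha(e)\cdots\alpha^{n-1}(e)$ decrease, and by
\eqref{eq:action} $e_n$ commutes with $b_j$ for $j<n$. Their strong limit $E$
is therefore a neutral projection in $\M^{\B}$. It is not a scalar, since
$\varphi(E)=1$ and $E\leq e\neq I$. The same phenomenon is known for
permutation-invariant states; see \cite[Example 5.1.4]{DKW} and
\cite[\S3]{DR}.
\end{remark}

\section{Summary}
Both directions of the de Finetti theorem for braided parafermions follow
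from the positivity of the form $\varphi(x^*\alpha^m(y))$. Positivity makes
product states extremal, and it excludes the non-bosonic charges. Once these
are excluded, the classical conditioning argument applies in two-sided form.
The proof is the same for every order $d$, and it uses nothing about the
braids beyond Proposition~\ref{prop:braid}.

\end{document}
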